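\documentclass[a4paper,pre,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Nonlinearly stable solitons, stable complexes and supersonic solitons in the externally driven nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical continuation has shown that the undamped, externally driven nonlinear Schr\"odinger equation has a slow and a fast family of linearly stable travelling solitons. We treat the problem analytically. For every driving strength that admits a stable background, we prove that solitons exist at all speeds below the minimum phase speed $c$ of linear waves. The fast solitons are nonlinearly stable and form linearly stable complexes with any number of constituents. For weak driving we calculate the critical speeds of both families.

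We also show that $c$, which has been regarded as the speed limit, can be exceeded. At most one supersonic speed is possible, and for weak driving it is realised by a pair of solitons with algebraic tails.
\end{abstract}

\maketitle

\section{Introduction}

The externally driven nonlinear Schr\"odinger equation,
\be
i\psi_t+\psi_{xx}+2|\psi|^2\psi-\psi=-h,
\label{nls}
\ee
is the lossless limit of the amplitude equation of a resonantly forced dispersive medium. With a damping term added, it describes charge-density waves \cite{KN}, rf-driven plasma \cite{NB} and optical cavities \cite{LL}.

When $0<h<\sqrt{2/27}$, Eq.~\eqref{nls} has one stable flat solution, which supports two explicit quiescent solitons, $\psi_+$ and $\psi_-$ \cite{BBZ}. The first is unstable. The linear stability of the second at small $h$ was proved by Feng, Stanislavova and Stefanov \cite{FSS}. Moving solitons have been studied by collective coordinates and simulations, which led to empirical stability criteria \cite{MQB,MQBB}. There are also rigorous results on pulses of the damped equation \cite{Bengel}.

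The fullest account of the travelling solitons of \eqref{nls} is the numerical study of Barashenkov and Zemlyanaya \cite{BZ}. They found that $\psi_+$ becomes linearly stable above a critical speed, while $\psi_-$ is linearly stable at low speeds if $h$ is small. The only stable complex they found is a pair of slow solitons, again at small $h$. They also argued that resonant radiation prevents a soliton from moving faster than $c$, the minimum phase speed of linear waves. To our knowledge, neither the existence nor the stability of these travelling waves has been proved, and their nonlinear stability has remained open.

In this paper we strengthen this picture and correct one part of it. For {\it every} $h$ in $(0,\sqrt{2/27})$ we prove that solitons exist at all speeds below $c$, that fast solitons are {\it nonlinearly} stable, and that they form linearly stable complexes of any size. For small $h$ we locate the critical speeds of both families. Finally, we construct solitons that travel {\it faster} than $c$ and so determine, for small $h$, the exact set of soliton speeds.

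Section \ref{Linear} fixes the notation. In section \ref{Action} we obtain solitons as minimisers and derive a stability criterion, which is applied to fast solitons in section \ref{Fast} and to weak driving in section \ref{Weak}. Section \ref{Complexes} deals with complexes and section \ref{Super} with supersonic motion. The results are collected in section \ref{Conclusions}.

\section{Background and linear waves}
\label{Linear}

\subsection{The travelling-wave equation}

The stable flat solution is $\psi=\rho$, where $h=\rho-2\rho^3$ and $0<\rho^2<1/6$. As in \cite{BZ}, let
\[
a=\sqrt{1-6\rho^2},\qquad b=\sqrt{1-2\rho^2},\qquad c=a+b.
\]
We write $\psi=\rho+w$ and regard $H^1=H^1(\mathbb R,\mathbb C)$ as a real space, with the pairing $\langle f,g\rangle=\re\int\bar fg$. A {\it soliton} is a nonzero solution $w(\xi)\in H^1$, $\xi=x-Vt$, of
\be
L_Vw=N(w),
\label{ode}
\ee
where
\[
L_Vw=-w''+iVw'+(1-4\rho^2)w-2\rho^2\bar w,\qquad
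N(w)=2\rho(w^2+2|w|^2)+2|w|^2w.
\]
The reflection $x\to-x$ reverses $V$, so results are stated for $V\ge0$. Equation \eqref{ode} is invariant under $w(\xi)\to\bar w(-\xi)$. We call $w$ {\it symmetric} if it is fixed by this map, that is, if its (unitary) Fourier transform $\hat w$ is real.

Solitons are critical points of the action
\[
S_V=E-VP=Q_V-C-D,
\]
where $P=\im\int\bar ww'$ is the momentum, $E=S_0$ is the energy, and
\[
Q_V=\langle L_Vw,w\rangle,\qquad C=4\rho\re\int w^2\bar w,\qquad D=\int|w|^4.
\]
Since $H^1$ is an algebra, the initial-value problem for $w$ is locally well posed. Its solutions conserve $E$ and $P$, and exist for as long as their norm is bounded.

Let $\mu$ be the Fourier multiplier $[(k^2+b^2)/(k^2+a^2)]^{1/4}$ and define
\[
Tz=\mu\re z+i\mu^{-1}\im z=\mu_+z+\mu_-\bar z,\qquad \mu_\pm=\tfrac12(\mu\pm\mu^{-1})\ge0.
\]
This Bogoliubov transformation turns $L_V$ into a multiplier:
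\be
TL_VT=\omega(k)-Vk,\qquad
\omega^2=(k^2+a^2)(k^2+b^2)=c^2k^2+(k^2-ab)^2.
\label{omega}
\ee

For $|V|<c$, therefore, $Q_V^{1/2}$ is equivalent to the $H^1$ norm. The equation $\omega^2=V^2k^2$ then has no real roots, so the origin is a hyperbolic fixed point of \eqref{ode} and solitons decay exponentially. The decay is oscillatory when $b-a<V<c$. For $V>c$ there are four real roots $\pm k_1,\pm k_2$, with $k_1k_2=ab$ and $k_2-k_1=\sqrt{V^2-c^2}$. They satisfy $k_2=2k_1$ at the single speed
\be
V_*=\sqrt{c^2+ab/2}.
\label{Vstar}
\ee

\subsection{Linear and orbital stability}
\label{Notions}

A soliton is {\it orbitally} (nonlinearly) stable if, for each $\varepsilon>0$, all solutions starting close enough to it in $H^1$ exist for all time and stay within $\varepsilon$ of its translates. It is {\it linearly} stable if the operator
\[
\cA=-i\cH,\qquad \cH=L_V-N'(w),
\]
has no eigenvalue with $\re\lambda>0$. Here $-i$ acts as a rotation of $\mathbb R^2$, and eigenvalues refer to the complexified operator. The continuous spectrum of $\cA$ is imaginary.

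We use two standard consequences of the hamiltonian structure. First, split the spectrum of $\cA$ into separated parts, each symmetric about both axes. The corresponding spectral subspaces are orthogonal with respect to the form $\langle\cH\cdot,\cdot\rangle$. If the form is semidefinite on each of them, the soliton is linearly stable. Indeed, the form vanishes on an eigenvector $y$ with $\re\lambda\ne0$, and semidefiniteness would force $\cH y=0$.

Second, along a smooth family of solitons we have $dS_V/dV=-P$ and
\be
\cH w'=0,\qquad \cH\,\partial_Vw=-iw',\qquad
\langle\cH\,\partial_Vw,\partial_Vw\rangle=\frac12\frac{dP}{dV}.
\label{dPdV}
\ee
If $dP/dV\neq0$, the invariant plane $\cX_0$ spanned by $w'$ and $\partial_Vw$ is symplectic. Its symplectic complement is invariant and $\cH$-orthogonal to it.

\section{Insights from the action}
\label{Action}

In this section $h$ is arbitrary and $|V|<c$.

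\subsection{Ground states}
\label{Ground}

We use Nehari's constraint. Define
\[
K_V(w)=\frac{d}{dt}S_V(tw)\Big|_{t=1}=2Q_V-3C-4D,\qquad
G_V=S_V-\tfrac13K_V=\tfrac13(Q_V+D).
\]
For $w\ne0$ the polynomial $S_V(tw)$ has exactly one critical point $t>0$, which is its maximum on $t>0$. Let
\be
d(V)=\inf_{w\ne0}\max_{t>0}S_V(tw)=\inf\{S_V(w):\ w\ne0,\ K_V(w)=0\}.
\label{d}
\ee
If $K_V(w)\le0$, the maximum occurs at $t\le1$. Hence
\be
w\ne0,\quad K_V(w)\le0\quad\Longrightarrow\quad G_V(w)\ge d(V).
\label{G}
\ee
Such $w$ are bounded away from zero by the Sobolev inequality, so $d(V)>0$.

Minimisers of the second problem in \eqref{d} will be called {\it ground states}. On the constraint, the derivative of $K_V$ along $w$ is $2\langle\cH w,w\rangle=-2Q_V-4D<0$. The Lagrange multiplier therefore vanishes, and a ground state is a soliton. As there is only one constraint, its operator $\cH$ has exactly one negative eigenvalue.

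Consider any sequence with $K_V(w_n)\to0$ and $S_V(w_n)\to d(V)$. It is bounded, because $G_V(w_n)\to d(V)$. No subsequence tends to zero uniformly, for then $C$, $D$, $Q_V$ and $G_V$ would all tend to zero. After translations, a subsequence thus converges weakly and locally uniformly to some $w\ne0$. The Brezis--Lieb splitting \cite{BL} gives
\[
G_V(w_n)=G_V(w)+G_V(w_n-w)+o(1),\qquad K_V(w_n)=K_V(w)+K_V(w_n-w)+o(1).
\]
If $K_V(w)>0$, then $K_V(w_n-w)<0$ for large $n$, and \eqref{G} yields $G_V(w)\le0$, which is false. So $K_V(w)\le0$, whence $G_V(w)\ge d(V)$ and $G_V(w_n-w)\to0$.

We have proved the following {\it compactness property: a sequence with $K_V\to0$ and $S_V\to d(V)$ has a subsequence which, after translations, converges in $H^1$ to a ground state. In particular, solitons exist for all $|V|<c$.} The proof applies equally to the undriven equation, $\rho=0$.

If $\phi$ is a ground state of velocity $V$, using it as a trial function gives
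\be
d(V')\le\max_{t>0}\left[S_V(t\phi)-(V'-V)t^2P(\phi)\right]
=d(V)-(V'-V)P(\phi)+O\big((V'-V)^2\big).
\label{trial}
\ee
This is uniform on compact subsets of $(-c,c)$. Hence $d$ is locally Lipschitz, and $d'=-P$ wherever the derivative exists.

At $V=0$, replacing $w$ by $|w|$ does not increase $Q_0$, preserves $D$, and increases $C$ unless $w\ge0$. So the ground state is the positive solution of $w'^2=w^2(a^2-4\rho w-w^2)$, which is $\psi_+-\rho$. Its action is
\be
d(0)=2\int w'^2d\xi=\tfrac43a^3+8\rho^2a-4\rho b^2\arcsin(a/b).
\label{d0}
\ee

\subsection{Positivity in Fourier space}
\label{Positivity}

A travelling soliton is complex and may have oscillating tails, but positivity survives in Fourier space. The argument adapts the Fourier rearrangement method of \cite{LS}.

Let $w$ be a ground state, put $f=|\hat w|$, and let $w^\sharp$ have the transform $f$. The action equals $\int(k^2-Vk+1-4\rho^2)|\hat w|^2$ minus the three terms $2\rho^2\re\int w^2$, $C$ and $D$. Each of these is the real part of a convolution integral with a positive coefficient, and does not decrease when $\hat w$ is replaced by $f$. Therefore
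\[
S_V(tw^\sharp)\le S_V(tw)\le d(V),
\]
and the second inequality is strict for $t\ne1$. By \eqref{d}, $w^\sharp$ is a ground state too, and $C(w^\sharp)=C(w)$.

The continuous function $f$ then satisfies
\[
(k^2-Vk+1-4\rho^2)f(k)=2\rho^2f(-k)+\widehat{N(w^\sharp)}(k)
\ge2\rho^2f(-k)+\frac{2\rho}{\sqrt{2\pi}}(f*f)(k).
\]
The open set $\{f>0\}$ is thus closed under negation and addition, so it is the whole line. The equality $C(w^\sharp)=C(w)$ now says that the phase $\chi=\hat w/f$ obeys $\chi(k)\chi(l)=\chi(k+l)$. Hence $\chi=e^{-ik\xi_0}$.

Thus {\it every ground state has a translate with $\hat w>0$.} We call this translate {\it centred}. It is symmetric and obeys $|w(\xi)|\le w(0)$. Because of this bound, the compactness property holds for centred states without translations.

Positivity also restricts the kernel of $\cH$, which splits into parts with real and imaginary Fourier transforms. Let $w$ be centred and $\hat y=i\theta(k)f(k)$, with $\theta$ real and bounded. Along the curve $fe^{it\theta}$, each of the three convolution terms is an integral of a cosine against a positive weight. Differentiating twice at $t=0$ and keeping only the contribution of $C$, we find
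\[
\langle\cH y,y\rangle\ge\frac{2\rho}{\sqrt{2\pi}}\iint f(k)f(l)f(k+l)\,[\theta(k)+\theta(l)-\theta(k+l)]^2\,dk\,dl.
\]
Truncation and Fatou's lemma extend this to all $y\in H^1$ with imaginary transform. If $\cH y=0$, then $\theta$ is continuous and additive, hence linear. So {\it the only zero modes with imaginary transform are the multiples of $w'$.}

\subsection{Finiteness of the set of ground states}
\label{Finite}

Writing $w=u+iv$, a soliton obeys the first integral
\[
|w'|^2=a^2u^2+b^2v^2-4\rho u|w|^2-|w|^4.
\]
A centred ground state therefore has initial data of the form
\[
w(0)=\sqrt{b^2-s^2}-2\rho,\qquad w'(0)=isw(0),\qquad |s|<a.
\]
Let $w_s$ be the symmetric solution of \eqref{ode} with these data. Fix $V$, and let $\Sigma$ be the set of $s$ for which $w_s$ is a centred ground state. By the compactness property, $\Sigma$ is a compact subset of $(-a,a)$, on which $w_s$ depends continuously on $s$ in $H^1$. By \eqref{ode} the dependence is also continuous in $H^2$.

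Suppose $\Sigma$ is infinite, and let $s_1$ be its largest accumulation point. For a fixed large $\xi_0$ and all $s\in\Sigma$ near $s_1$, the point $(w_s,w_s')(\xi_0)$ lies on the local stable manifold of the origin. This manifold is analytic, and the point depends analytically on $s$. Hence it lies on the manifold for {\it all} $s$ near $s_1$.

These $w_s$ form a smooth curve of critical points of $S_V$, so they all have action $d(V)$ and are ground states. They are centred, since a function with two centres of symmetry would be periodic. Thus $\Sigma$ contains a neighbourhood of $s_1$, a contradiction. {\it At each velocity there are finitely many ground states, up to translation.}

\subsection{A criterion of nonlinear stability}
\label{Criterion}

The following is a version of the potential-well argument of Shatah and Levandosky \cite{Shatah}. Given $p>0$, consider
\[
U_p(V)=d(V)+pV
\]
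on a compact interval $I\subset(-c,c)$. Assume that its minimum value $e$ is attained only at interior points, and let $M$ be the set of these points. By \eqref{trial}, a ground state $\phi$ with velocity in $M$ has $P=p$, and so $E=e$.

For a solution $w(t)$ with $P>0$, define $\nu(t)=K_0(w(t))/(2P)$. This function is continuous, and $K_{\nu(t)}(w(t))=0$. As long as $\nu(t)\in I$, the definition \eqref{d} gives
\be
d(\nu)+P\nu\le S_\nu(w)+P\nu=E.
\label{trap}
\ee

Take initial data $w_n(0)\to\phi$, so that $P_n\to p$, $E_n\to e$, and $\nu_n(0)$ tends to the velocity of $\phi$. For large $n$, inequality \eqref{trap} prevents $\nu_n(t)$ from reaching the ends of $I$. The identity $G_\nu(w)=E-\nu P$ then bounds the norm of $w_n(t)$, and the solution is global.

For arbitrary times $t_n$, \eqref{trap} shows that a subsequence of $\nu_n(t_n)$ tends to some $V\in M$. Along it, $K_V(w_n(t_n))\to0$ and $S_V(w_n(t_n))\to e-pV=d(V)$. By the compactness property, $w_n(t)$ approaches the set of ground states with velocities in $M$, uniformly in $t$. If $M$ is a single point, this set consists of finitely many translation orbits at positive distances from one another. A continuous trajectory cannot pass from one to another.

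In summary, {\it the set of ground states with velocities in $M$ is stable. If $M$ is a single point, each of these ground states is orbitally stable.} In particular, this holds wherever $d$ is smooth with $d'<0$ and $d''>0$.

\section{Fast solitons}
\label{Fast}

\subsection{The transonic limit}
\label{Transonic}

Near $V=c$ solitons are small wave packets, as in the water-wave problem \cite{IP,Buffoni}. The phase of the carrier relative to the envelope is not fixed at any order of the envelope expansion. Fourier positivity lets us avoid this difficulty. The estimates below are uniform in $0<\rho\le\rho_1$, for any $\rho_1<1/\sqrt6$.

Put $k_0=\sqrt{ab}$, $V=c-\epsilon^2\sigma$ with $1/2\le\sigma\le2$, and $\delta=\epsilon^{1/3}$. Split $w=Tz=w_1+w_2$ according to
\[
z=\epsilon A(\epsilon\xi)e^{ik_0\xi}+\epsilon^{3/2}Y,
\]
where the first term contains the wavenumbers $|k-k_0|\le\delta$ and the second contains the rest. We measure $A$ in $H^1$, and $Y$ in the norm $\|Y\|_*^2=\int(\omega-ck)|\hat Y|^2$. By \eqref{omega}, $\|Y\|_{H^1}=O(\delta^{-1})\|Y\|_*$. For bounded $A$ and $Y$ we thus have
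\[
\|w_1\|_{L^\infty}=O(\epsilon),\qquad \|w_1\|_{L^2}=O(\epsilon^{1/2}),\qquad \|w_2\|_{H^1}=O(\epsilon^{7/6}).
\]
In the first band $\omega-ck=(2k_0/c)(k-k_0)^2[1+O(\delta)]$, so
\[
\epsilon^{-3}Q_V=\int\Big(\frac{2k_0}{c}|A'|^2+\sigma k_0|A|^2\Big)+\|Y\|_*^2+O(\delta).
\]

The term $C(w_1)$ vanishes, since three wavenumbers close to $\pm k_0$ cannot add up to zero. The terms of type $w_1w_2^2$ and $w_2^3$, and all quartic terms containing $w_2$, are $O(\epsilon^3\delta)$. The term of type $w_1^2w_2$ in $C$ equals $2\epsilon^3\langle Y_0,Y\rangle_*$, where
\[
Y_0(A)=\epsilon^{-3/2}(\omega-ck)^{-1}T\left[2\rho(w_1^2+2|w_1|^2)\right].
\]
The spectrum of $Y_0$ lies within $2\delta$ of $0$ and $\pm2k_0$, where $\omega-ck$ is bounded away from zero. Hence $\|Y_0\|_*=O(1)$. Freezing the multipliers at the centres of the bands, we get
\[
\epsilon^{-3}D(w_1)+\|Y_0\|_*^2=\gamma\int|A|^4+O(\delta).
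\]
Here $\gamma$ is a continuous function of $\rho$, and $\gamma\ge\mu_+(k_0)^4\ge1$ because both contributions are nonnegative. With $Z=Y-Y_0(A)$, completing the square gives
\be
\epsilon^{-3}S_V=\int\Big(\frac{2k_0}{c}|A'|^2+\sigma k_0|A|^2-\gamma|A|^4\Big)+\|Z\|_*^2+R.
\label{reduced}
\ee
All the estimates used are multilinear. So $R$ is a polynomial in $(\sigma,A,Z)$ which is $O(\delta)$ on bounded sets, together with all its derivatives.

We may drop the restriction on the spectrum of $A$. To do so, give $A$ an extra component with wavenumbers above $\delta/\epsilon$, and add the first two terms of \eqref{reduced}, evaluated on that component, to $\epsilon^{-3}S_V$. The extra component vanishes at critical points. Its $L^2$ norm is at most $\epsilon/\delta$ times its $H^1$ norm, so \eqref{reduced} and the bound on $R$ remain valid.

Without $R$, the functional \eqref{reduced} has the critical point $Z=0$,
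\[
A_\sigma(X)=\sqrt{\sigma k_0/\gamma}\,\sech\big(\sqrt{c\sigma/2}\,X\big),
\]
with the critical value $\kappa\sigma^{3/2}$, where $\kappa=(4k_0^2/3\gamma)\sqrt{2/c}$. The kernel of its Hessian is spanned by $A_\sigma'$ and $iA_\sigma$, and contains no nonzero symmetric function. By the implicit function theorem, the full functional has exactly one symmetric critical point in a fixed neighbourhood of $(A_\sigma,0)$. It is smooth in $\sigma$ and nondegenerate in the symmetric class. Its critical value is $\kappa\sigma^{3/2}+O(\delta)$ in $C^2[1/2,2]$.

It remains to identify this point with the ground state. We now know that $\epsilon^{-3}d(V)\le\kappa\sigma^{3/2}+O(\delta)$. For any centred ground state, the inequality $Q_V\le3d(V)$ bounds $A$ and $Y$. It follows that $Z=O(\delta)$ and that $A$ is an approximate critical point of the integral in \eqref{reduced}. Moreover, $A$ is not small, since the origin is the only critical point in a fixed ball. By the compactness property of the undriven equation, $A$ approaches $A_\sigma$ as $\epsilon\to0$, up to a translation and a phase.

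But $(\omega-Vk)\hat z=\widehat{TN(w)}\ge0$, so $\hat A\ge0$. This eliminates the translation and the phase. The centred ground state is therefore the critical point just constructed, and
\be
d(V)\sim\kappa(c-V)^{3/2},\qquad d'(V)\sim-\tfrac32\kappa(c-V)^{1/2},\qquad d''(V)\sim\tfrac34\kappa(c-V)^{-1/2}.
\label{dasym}
\ee

Together with sections \ref{Positivity} and \ref{Criterion}, this proves the following. {\it For every $h$ there is $\Delta>0$ such that, for $c-\Delta<V<c$, the ground state is unique up to translation and orbitally stable. It has $dP/dV<0$, and the kernel of $\cH$ is spanned by $w'$. The width $\Delta$ can be kept fixed as $h\to0$.}

\subsection{Solitons of finite amplitude}

Stability is not confined to small amplitudes. Let $P_{\max}$ be the supremum of the momenta of ground states with $0\le V<c$. Integrating $d'=-P$ from $0$ to $c$ gives $P_{\max}\ge d(0)/c$, with $d(0)$ as in \eqref{d0}.

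Take a ground state $\phi$ of velocity $V_0$, let $0<p<P(\phi)$, and consider $U_p$ on $[V_0,c]$, with $d(c)=0$. By \eqref{trial}, $U_p(V)<U_p(V_0)$ just above $V_0$. By \eqref{dasym}, $U_p(V)<U_p(c)$ just below $c$. All minimum points are thus interior, and the criterion of section \ref{Criterion} applies on a slightly shorter interval.

The minimum value is a concave function of $p$, and each minimum point is the slope of a supporting line of this function. So the minimum point is unique except for countably many $p$. Finally, let $P(\phi)\to P_{\max}$ along a sequence.

Hence, {\it for every $h$ and every momentum $0<p<P_{\max}$ there is a stable set of solitons with $P=p$. For all $p$ outside an at most countable set, each of these solitons is orbitally stable.}

\section{Weakly driven solitons}
\label{Weak}

\subsection{The $\psi_+$ and $\psi_-$ branches}

Fix $V_1<2$ with $V_1>\max(\sqrt2,2-\Delta)$, and let $0\le V\le V_1$. At $\rho=0$, Eq.~\eqref{ode} has the symmetric solutions $\pm w_0$, where
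\[
w_0=m\sech(m\xi)\,e^{iV\xi/2},\qquad m=\sqrt{1-V^2/4}.
\]
The zero modes $w_0'$ and $iw_0$ have imaginary transforms. The implicit function theorem therefore continues $\pm w_0$ to symmetric solitons $w_\pm$, smooth in $V$ and in small $\rho$. At $V=0$ these are $\psi_\pm-\rho$.

As $\rho\to0$, centred ground states tend to $w_0$, by the compactness property of the undriven equation. So $w_+$ is the unique centred ground state. Since $c-\Delta<V_1<c$ for small $h$, it joins the transonic family to form one smooth branch over $0\le V<c$.

Integrating the equation for $w_0$ gives $2\int|w_0|^2w_0=\int w_0=\pi g(V)$, where $g=\sech(\pi V/4m)$. Thus $C(\pm w_0)=\pm2\pi\rho g$, and
\be
S_V(w_\pm)=\tfrac43m^3\mp2\pi hg(V)+O(h^2).
\label{Spm}
\ee
(The first-order term also appears in the collective-coordinate Hamiltonian of \cite{MQBB}.) The expansion can be differentiated in $V$:
\[
\frac{dP_\pm}{dV}=\frac{2-V^2}{2m}\pm2\pi hg''(V)+O(h^2).
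\]
The first term has a single zero, at $V=\sqrt2$, where its slope is $-2$. Consequently $dP_\pm/dV$ changes sign exactly once, from positive to negative, at
\be
V_\pm=\sqrt2\mp\Gamma h+O(h^2),
\label{Vpm}
\ee
where
\[
\Gamma=-\pi g''(\sqrt2)=\frac{\pi^2}{2}\sech\frac\pi2\left(\pi+3\tanh\frac\pi2-2\pi\tanh^2\frac\pi2\right)\approx1.195.
\]
By \eqref{dasym}, $dP_+/dV$ stays negative all the way to $V=c$.

\subsection{Stability}
\label{WeakStab}

The orbital stability of $w_+$ for $V_+<V<c$ follows from section \ref{Criterion}. For the remaining cases we count negative directions, as was done in \cite{FSS} for $V=0$.

At $\rho=0$, the operator $\cH$ has one negative eigenvalue and a two-dimensional kernel. Zero is an isolated eigenvalue of $\cA$, of algebraic multiplicity four, and $\cH$ is coercive on the complementary spectral subspace \cite{Weinstein}. For small $\rho$, the spectrum near zero therefore has a four-dimensional spectral subspace, and $\cH$ remains coercive on its spectral complement $\cX_+$.

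One zero eigenvalue of $\cH$ stays at zero by translation invariance. Since $\cH(iw_\pm)=O(\rho)$, the other has the sign of
\[
2\langle\cH\,iw_\pm,iw_\pm\rangle=\frac{d^2}{d\theta^2}S_V(e^{i\theta}w_\pm)\Big|_{\theta=0}=\pm2\pi\rho g+O(\rho^2).
\]
So $\cH$ has one negative eigenvalue for $w_+$ and two for $w_-$, and its kernel is spanned by $w_\pm'$.

When $dP/dV\ne0$, the four-dimensional subspace is the $\cH$-orthogonal sum of $\cX_0$ and an invariant plane $\cX_1$, on which $\cH$ is nondegenerate. The two eigenvalues of $\cA$ on $\cX_1$ are imaginary if $\cH$ is definite there, and real if it is indefinite. By \eqref{dPdV}, $\cX_0$ contains a negative direction precisely when $dP/dV<0$. For $w_+$, the plane $\cX_1$ thus has one negative direction below $V_+$ and none above. For $w_-$, it has two below $V_-$ and one above.

In summary, {\it for small $h$ the $\psi_+$ soliton is linearly unstable for $0\le V<V_+$ and orbitally stable for $V_+<V<c$. The $\psi_-$ soliton is linearly stable for $0\le V<V_-$ and linearly unstable for $V_-<V\le V_1$.} The two stability ranges overlap, as observed in \cite{BZ}; the overlap has width $2\Gamma h+O(h^2)$.

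\section{Multisoliton complexes}
\label{Complexes}

Let $b-a<V<c$, so that the spatial exponents at the origin are $\pm\alpha\pm i\beta$ with $\alpha,\beta>0$. We consider a soliton $\phi$ of either of two kinds.

A {\it fast} soliton is a ground state with $c-\Delta<V<c$ (any $h$) or with $V_+<V<c$ (small $h$). Its only negative direction and its only zero mode lie in $\cX_0$. Being a relatively compact perturbation of $L_V$, the operator $\cH$ is then coercive on the symplectic complement of $\cX_0$, which we now call $\cX_+$.

A {\it slow} soliton is $w_-$ with $V<V_-$ (small $h$). For it the space splits as $\cX_0\oplus\cX_1\oplus\cX_+$, and $\cH$ is negative definite on the plane $\cX_1$.

Pulses with oscillating tails are well known to bind \cite{Sandstede}. Linearly stable pairs with indefinite energy are known for the fifth-order KdV equation \cite{CP}.

\subsection{Existence}

Let $\Phi=\sum_{j=1}^n\phi_j$, where $\phi_j=\phi(\xi-x_j)$ and the gaps $\ell_j=x_{j+1}-x_j$ are within a fixed distance of a large number $\ell$. Choose a partition of unity $\sum\chi_j^2=1$, with $\chi_j=1$ for $|\xi-x_j|\le\ell/3$ and $\chi_j',\chi_j''=O(1/\ell)$. Let $\cH_j$ be the operator belonging to $\phi_j$, and $\tilde\cH$ the one belonging to a function within $o(1)$ of $\Phi$. Then, as $\ell\to\infty$,
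\be
\langle\tilde\cH y,y\rangle=\sum_j\langle\cH_j\chi_jy,\chi_jy\rangle+o(1)\|y\|_{H^1}^2.
\label{IMS}
\ee

It follows that $\tilde\cH$ is uniformly invertible on the orthogonal complement of the functions $\phi_j'$. There it has $n$ negative directions in the fast case and $2n$ in the slow case. The Lyapunov--Schmidt method gives a unique small $r$ in this complement for which the gradient of $S_V$ at $\Phi+r$ is a combination of the $\phi_j'$. Its norm is $O(\ell^{1/2}e^{-\alpha\ell})$, the size of the products $\phi_j\phi_{j+1}$.

Critical points of $W(x_1,\dots,x_n)=S_V(\Phi+r)$ are solitons. At such a point the vectors $\partial_{x_j}(\Phi+r)$ are $\tilde\cH$-orthogonal to the complement, and the form $2\tilde\cH$ on their span is the Hessian of $W$.

Expanding the action and using $L_V\phi_j=N(\phi_j)$, we obtain
\[
W=nS_V(\phi)-2\sum_j\langle L_V\phi_j,\phi_{j+1}\rangle+o(e^{-\alpha\ell}).
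\]
Split each integral at the midpoint of the gap, and integrate the left part by parts. The remaining integrals contain $N(\phi_j)$ to the right of the midpoint and $N(\phi_{j+1})$ to the left, and are $O(e^{-3\alpha\ell/2})$. The boundary term is $\Omega(\phi_j,\phi_{j+1})$, where
\[
\Omega(f_1,f_2)=\re\big(f_1\bar f_2'-f_1'\bar f_2+iVf_1\bar f_2\big).
\]
This form is nondegenerate, and is constant on pairs of solutions of $L_Vf=0$.

Up to quadratic errors, the right and left tails of $\phi$ are solutions $\phi_R$ and $\phi_L$ of this linear equation. They are nonzero because all exponents have real part $\pm\alpha$. The boundary term is thus, to leading order, $\Omega$ evaluated on the data of $\phi_R$ at $\ell_j$ and of $\phi_L$ at $0$. Hence
\[
W=nS_V(\phi)+W_0\sum_je^{-\alpha\ell_j}\cos(\beta\ell_j+\theta_0)+o(e^{-\alpha\ell}).
\]

Here $W_0\ne0$. Otherwise the data of $\phi_L$ would be $\Omega$-orthogonal to the stable plane, which is spanned by the orbit of $\phi_R$. They are also $\Omega$-orthogonal to the unstable plane, in which they lie, and this would contradict nondegeneracy. Consequently $W$, as a function of the gaps, has local maxima and local minima with arbitrarily large and nearly equal $\ell_j$.

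\subsection{Stability}

Draw small contours around the eigenvalues of $\cA$ belonging to $\cX_0$ and, in the slow case, to $\cX_1$. On these contours, $\sum\chi_j(-i\cH_j-\lambda)^{-1}\chi_j$ inverts $-i\tilde\cH-\lambda$ with an error $O(1/\ell)$. The spectral projections of the complex are therefore the sums of those of its constituents, up to $o(1)$.

We obtain a spectral subspace $\tilde\cX_0$ of dimension $2n$, a second one $\tilde\cX_1$ of dimension $2n$ in the slow case, and a complement $\tilde\cX_+$. By \eqref{IMS}, $\tilde\cH$ is negative definite on $\tilde\cX_1$ and coercive on $\tilde\cX_+$.

For fast solitons, choose a local {\it maximum} of $W$. Then $\tilde\cH\le0$ on some subspace of dimension $2n$. A positive direction in $\tilde\cX_0$ would, together with $\tilde\cX_+$, span a positive subspace of codimension $2n-1$, which is impossible. So $\tilde\cH\le0$ on $\tilde\cX_0$.

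For slow solitons, choose a local {\it minimum} of $W$. Then $\tilde\cH$ has exactly $2n$ negative directions, and $\tilde\cX_1$ accounts for all of them. So $\tilde\cH\ge0$ on $\tilde\cX_0$.

In both cases the form is semidefinite on each spectral subspace. By section \ref{Notions}, {\it for every $n\ge2$, each fast or slow soliton with $V>b-a$ generates infinitely many linearly stable $n$-soliton complexes. In particular, such complexes exist for every $h$.}

\section{Supersonic solitons}
\label{Super}

\subsection{Forbidden speeds: $V\ge c$, $V\ne V_*$}

Suppose that near the origin of the phase space of \eqref{ode} there is a function $\Lambda$, zero at the origin and positive elsewhere, such that
\be
|d\Lambda/d\xi|\le\mathrm{const}\,(|w|^2+|w'|^2)\,\Lambda.
\label{Lambda}
\ee
Along the tail of a soliton, $\ln\Lambda$ would have a finite limit although $(w,w')\to0$. So \eqref{Lambda} rules out solitons.

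For $V>c$ the exponents are $\pm ik_1,\pm ik_2$. Unless $k_2=2k_1$, none of them is the sum of two exponents, and a near-identity transformation removes all quadratic terms. The system becomes $A'=ik_1A+O(r^3)$, $B'=ik_2B+O(r^3)$, where $r^2=|A|^2+|B|^2$. Then $\Lambda=r^2$ satisfies \eqref{Lambda}.

For $V=c$ the exponents $\pm ik_0$ are double and not semisimple. A reversible system of this type has the normal form \cite{IP}
\begin{align*}
A'&=i(k_0+\Theta)A+B+O(r^4),\\
B'&=i(k_0+\Theta)B+\left[q|A|^2+q_1\im(\bar AB)\right]A+O(r^4),
\end{align*}
where $\Theta$ is a real quadratic form and $q,q_1$ are real. Substituting $A=\epsilon\mathsf A(\epsilon\xi)e^{ik_0\xi}$ shows that $q$ is the coefficient of the envelope equation $\mathsf A''=q|\mathsf A|^2\mathsf A$. We have already derived this equation: it is the Euler--Lagrange equation of the integral in \eqref{reduced} at $\sigma=0$. In that normalisation $q=-c\gamma/k_0<0$.

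The function $\Lambda=|B|^2-\frac q2|A|^4$ is therefore positive, and
\[
\Lambda'=2q_1\re(\bar AB)\im(\bar AB)+O(|B|r^4+r^7).
\]
Since $|B|$ and $r^2$ are both $O(\Lambda^{1/2})$, inequality \eqref{Lambda} holds again.

Thus, {\it for every $h$, there are no solitons with $V\ge c$ and $V\ne V_*$.}

\subsection{The resonant soliton: $V=V_*$}

At $V=V_*$ a linear wave and its second harmonic both travel with the soliton, as in Wilton's ripples \cite{McG}. A $1{:}2$ resonance of this kind permits orbits that approach a linearly neutral fixed point algebraically; this goes back to Cherry \cite{Cherry}. We show that, for small $h$, such an orbit can be homoclinic.

Let $k=k_1=\sqrt{ab/2}$ and $\theta=k\xi$. We vary the constants $y=(A,B)\in\mathbb C^2$ in the general solution of the linear equation,
\[
w=\rho\,T\big(Ae^{i\theta}+Be^{2i\theta}\big).
\]
That is, we use this formula and its $\xi$-derivative, both evaluated at frozen $y$, as a change of variables. Equation \eqref{ode} becomes, exactly,
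\[
y'=\rho^2f(y,\theta).
\]
Here $f$ is $2\pi$-periodic in $\theta$, smooth in the parameter $\rho^2$, and contains only quadratic and cubic terms in $y,\bar y$. At $\rho=0$,
\[
f=\frac{2i}{k}\big(-e^{-i\theta},\,e^{-2i\theta}\big)\big(z^2+2|z|^2+|z|^2z\big),\qquad z=Ae^{i\theta}+Be^{2i\theta}.
\]

With $R_\chi=\mathrm{diag}(e^{i\chi},e^{2i\chi})$, the translation and reflection symmetries give
\[
f(R_\chi y,\theta)=R_\chi f(y,\theta+\chi),\qquad f(\bar y,-\theta)=-\overline{f(y,\theta)}.
\]
For every $\rho$, the quadratic part of the $\theta$-average $f_0$ of $f$ is therefore $(ic_1\bar AB,\,ic_2A^2)$, with $c_1,c_2$ real.

Make the averaging substitution $y\to y+\rho^2\Psi(y,\theta)$, where $k\,\partial_\theta\Psi=f-f_0$ and $\Psi$ has zero mean. As $f$ has no linear part, the result is $y'=\rho^2f_0(y)+\rho^4O(|y|^3)$. Next, rescale $A$ and $B$ by real factors $1+O(\rho^2)$ so that $kc_1$ and $kc_2$ take their values at $\rho=0$. In the slow variable $X=2\rho^2\xi/k$ we arrive at
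\be
\dot y=F(y)+\rho^2F_1(y,\theta),\qquad
F=\begin{pmatrix}-i\left[2\bar AB+(|A|^2+2|B|^2)A\right]\\[2pt] \phantom{-}i\left[A^2+(2|A|^2+|B|^2)B\right]\end{pmatrix}.
\label{avg}
\ee
On bounded sets $F_1=O(|y|^3)$ and $\partial_yF_1=O(|y|^2)$, uniformly in $\theta$ and $\rho$. Both substitutions respect the reflection, so a real $y(0)$ produces a symmetric $w$.

The truncated system $\dot y=F(y)$ has the homoclinic solution $y_0=(A_0,B_0)$,
\be
A_0=\sqrt2\,r\,e^{-3i\vartheta/13},\qquad B_0=-r\,e^{7i\vartheta/13},\qquad
r=\frac8{13}\cos\vartheta,\qquad \vartheta=\arctan\frac{16X}{13}.
\label{homoclinic}
\ee
This is verified by substitution, using $\dot\vartheta=\frac{13}4r^2=2r\cos\vartheta$ and $\dot r=-2r^2\sin\vartheta$.

Since the origin is not hyperbolic, the persistence of $y_0$ needs a separate argument. On $X\ge0$ we seek $y=R_\chi(y_0+\eta)$. The equation for $\eta$ and the symmetry condition are
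\begin{subequations}
\label{bvp}
\begin{gather}
\dot\eta-F'(y_0)\eta=\left[F(y_0+\eta)-F(y_0)-F'(y_0)\eta\right]+\rho^2R_{-\chi}F_1(y,\theta),
\label{bvp1}\\
\im\left\{R_\chi[y_0(0)+\eta(0)]\right\}=0.
\label{bvp2}
\end{gather}
\end{subequations}
Let $\mathcal B_s$ be the space of continuous functions with finite norm $\sup_{X\ge0}(1+X)^s|\eta|$. We take $\eta\in\mathcal B_{3/2}$.

As $X\to\infty$, we have $r=1/(2X)+O(X^{-3})$ and $F'(y_0)=\mathsf M/X+O(X^{-2})$. After constant rotations of the two components,
\[
\mathsf M(\eta_1,\eta_2)=\big(-\bar\eta_1-\sqrt2\,\eta_2,\ -\sqrt2\,\eta_1\big).
\]
The eigenvalues of $\mathsf M$ are $1,-2$ on real vectors and $2,-1$ on imaginary ones.

In the variables $(1+X)^{3/2}\eta$ and $\ln(1+X)$, the left side of \eqref{bvp1} becomes a linear system whose matrix tends to $\mathsf M+3/2$. This matrix is hyperbolic, with exactly one negative eigenvalue. The system thus has an exponential dichotomy on the half-line, with a one-dimensional stable space \cite{Coppel}. In other words, $\partial_X-F'(y_0)$ has a bounded right inverse from $\mathcal B_{5/2}$ to $\mathcal B_{3/2}$, and its kernel in $\mathcal B_{3/2}$ is spanned by $\dot y_0$.

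Two real parameters remain to satisfy the two conditions \eqref{bvp2}: the angle $\chi$ and the coefficient of $\dot y_0$. By \eqref{homoclinic}, they displace the phases of $A(0)$ and $B(0)$ in the directions $(1,2)$ and $(-3,7)$, which are independent. The linearisation of \eqref{bvp} at $\chi=0$, $\eta=0$, $\rho=0$ is therefore invertible.

The bracket in \eqref{bvp1} is quadratically small as a map from $\mathcal B_{3/2}$ to $\mathcal B_{5/2}$. The last term is $O(\rho^2(1+X)^{-3})$, and its Lipschitz constant in $(\chi,\eta)$ is $O(\rho^2)$. For small $\rho$, the contraction principle gives a solution with $|\chi|+\|\eta\|=O(\rho^2)$. By \eqref{bvp2} it extends to a symmetric solution of \eqref{ode} on the whole line. Starting from $R_\pi y_0$ gives a second one.

We conclude that {\it for all sufficiently small $h$ there are two solitons with the supersonic speed $V_*$:}
\be
\psi=\rho+\frac{8h}{13}\cos\vartheta\left[\pm\sqrt2\,e^{i(k\xi-3\vartheta/13)}-e^{i(2k\xi+7\vartheta/13)}+O(h^2)\right],
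\qquad \tan\vartheta=\frac{32\rho^2}{13k}\,\xi.
\label{supersonic}
\ee
The error in the bracket is uniform in $\xi$. The tails decay as $1/|\xi|$, so $w\in H^1$ and the energy is finite. Although the amplitude is $O(h)$, the momentum is not small: as $h\to0$,
\[
V_*\to\frac3{\sqrt2},\qquad P=2k^2\int r^2\,dX+o(1)\to\frac{4\pi}{13}.
\]

These solitons are embedded in the linear spectrum, like those reviewed in \cite{Embedded}. Unlike those, they have no exponentially decaying linear mode at their disposal. Their tails consist of the two resonant waves themselves, and decay through the quadratic interaction of these waves. The radiation argument of \cite{BZ} is linear and does not detect this possibility.

\section{Concluding remarks}
\label{Conclusions}

Table \ref{chart} collects what has been proved. For small $h$, the set of soliton speeds is exactly $[0,c)\cup\{V_*\}$. For every $h$, nonlinearly stable solitons exist at all speeds close to $c$. They also exist at all momenta below $P_{\max}\ge d(0)/c$, with at most countably many exceptions, for which we prove stability of a set of solitons.

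\begin{table}[h]
\caption{\label{chart} Travelling solitons of Eq.~\eqref{nls}. The speeds $V_*$ and $V_\pm$ are given by \eqref{Vstar} and \eqref{Vpm}.}
\begin{ruledtabular}
\begin{tabular}{lll}
 & all $0<h<\sqrt{2/27}$ & small $h$\\
\hline
solitons exist & $0\le V<c$ & $0\le V<c$ and $V=V_*$\\
solitons do not exist & $V\ge c$, $V\ne V_*$ & $V\ge c$, $V\ne V_*$\\
fast soliton orbitally stable & $c-\Delta<V<c$ & $V_+<V<c$ (unstable below $V_+$)\\
slow soliton linearly stable & & $0\le V<V_-$ (unstable just above $V_-$)\\
linearly stable $n$-soliton complexes & $\max(c-\Delta,\,b-a)<V<c$ & $b-a<V<c$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Several questions remain open. We have not estimated $\Delta$ or the range of $h$ that counts as small. For general $h$, the statement that the $\psi_+$ branch has a single maximum of momentum still rests on the computations of \cite{BZ}, and so does the boundary of the oscillatory instability of $\psi_-$. The slow solitons and the complexes are saddle points of the energy at fixed momentum, so our method does not decide their nonlinear stability. Finally, we do not know whether the supersonic solitons \eqref{supersonic} persist up to $h=\sqrt{2/27}$, or whether they are stable.

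\end{document}
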